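\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\bv}{\mathbf v}
\newcommand{\be}{\mathbf e}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}

\title[Exact approximation of vectors]{Exact approximation of vectors with an arbitrarily small error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W(\Psi)$ be the set of $\Psi$-approximable vectors in $\R^d$. When $d=1$ it can happen that $W(\Phi)=W(\Psi)$ although $\Phi<\Psi$ everywhere, so the error term in Jarn\'ik's theorem on exact approximation cannot be made arbitrarily small. We show that for $d\geq2$ the answer depends on the norm. For the Euclidean norm, and for every norm whose unit sphere has a $C^2$ piece of non-zero Gaussian curvature, we prove the following under a weak monotonicity assumption:
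\begin{itemize}
\item If $\Psi(q)\leq c_0q^{-1-1/d}$, then $W(\Psi)\setminus W(\Phi)$ is uncountable for every $\Phi<\Psi$. For power functions we find its Hausdorff dimension.
\item In the convergence case of Khintchine's theorem, $W(\Psi)\subset W(\Phi)$ if and only if $\Psi(q)\leq\Phi(q)$ for all large $q$.
\end{itemize}
For the maximum norm and $\Psi$ of order $q^{-\tau}$ there is a phase transition:
\begin{itemize}
\item If $\tau>\frac d{d-1}$, the error term can again be arbitrarily small.
\item If $\frac{d+1}d<\tau<\frac d{d-1}$, the optimal exponent of the error term is $\frac{\tau^2}{d-(d-1)\tau}$.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

Fix a norm $\|\cdot\|$ on $\R^d$. For a function $\Psi:\N\to\R$, let $W(\Psi)$ be the set of $x\in\R^d$ such that
$$\left\|x-\frac pq\right\|\leq\Psi(q)$$
for infinitely many $(p,q)\in\Z^d\times\N$. The Lebesgue measure and the Hausdorff dimension of $W(\Psi)$ depend only on coarse features of $\Psi$. This paper is about how much of $\Psi$ is remembered by the set itself.

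The problem goes back to Jarn\'ik \cite{Jar}. Under regularity and decay assumptions on $\Psi$, he constructed vectors that belong to $W(\Psi)$ but to none of the sets $W(c\Psi)$ with $c<1$. The Hausdorff dimension of the set of such vectors was found by Bugeaud \cite{Bug} and Bugeaud and Moreira \cite{BugMor} for $d=1$, and by Bandi and de Saxc\'e \cite{BdS} in higher dimensions. Akhunzhanov and Moshchevitin \cite{AkhMos} and Akhunzhanov \cite{Akh} proved versions of Jarn\'ik's theorem with an explicit error term. Their relative error is a power of $q^{1+1/d}\Psi(q)$.

\subsection{The error term in Jarn\'ik's theorem}
For two functions $\Psi$ and $\Phi$ we write
$$E(\Psi,\Phi)=W(\Psi)\setminus W(\Phi),$$
and we regard $\Psi-\Phi$ as the error term. Baker and Ward \cite{BW} and Moshchevitin and Pitcyn \cite{MP} discovered that when $d=1$ this set can be empty even though $\Phi<\Psi$. This is called \emph{isolation}. For instance, let $\tau\geq3$ be an integer, $\Psi(q)=q^{-\tau}$ and $\Phi(q)=q^{-\tau}-Cq^{-\tau^2}$. It is shown in \cite{BW} that $E(\Psi,\Phi)$ is empty for $C<1$ and uncountable for large $C$. See also \cite{GP}. These works leave the following questions open for $d\geq2$.
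\begin{itemize}
\item[Q1.] Does isolation occur? How small can $\Psi-\Phi$ be if $E(\Psi,\Phi)$ is to be non-empty?
\item[Q2.] How does the Hausdorff dimension of $E(\Psi,\Phi)$ depend on $\Psi-\Phi$?
\end{itemize}

From now on $d\geq2$. We call $\Psi:\N\to(0,\infty)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
n^{1+1/d}\Psi(n)\leq2q^{1+1/d}\Psi(q)\qquad\text{whenever }n\geq q.
\end{equation}
This holds if $q^{1+1/d}\Psi(q)$ is non-increasing. We call $\Psi$ \emph{convergent} if $\sum_q(q\Psi(q))^d<\infty$. We call the norm \emph{curved} if, after a rotation, some open piece of its unit sphere is the graph of a $C^2$ function with invertible Hessian. The $\ell^p$ norms with $1<p<\infty$ are curved. So is every norm that is $C^2$ away from the origin, as one sees at a point of its unit sphere farthest from the origin.

\subsection{Main results: Q1}
For curved norms there is no isolation.

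\begin{thm}\label{thm:curved}
For every curved norm there exists $c_0>0$ with the following property. Let $\Psi$ be admissible, and let $\Phi$ be any function such that
$$\Phi(q)<\Psi(q)\leq c_0q^{-1-1/d}$$
for all sufficiently large $q$. Then $E(\Psi,\Phi)$ is uncountable.
\end{thm}

No lower bound on $\Psi-\Phi$ is assumed, and the functions $\Psi(q)=cq^{-1-1/d}$ with $0<c\leq c_0$ are allowed. Some restriction on $c$ is necessary, since Dirichlet's theorem gives $W(cq^{-1-1/d})=\R^d$ for all large $c$.

For convergent functions it is enough that $\Phi(q)<\Psi(q)$ along a sequence, however sparse. Thus the set $W(\Psi)$ determines $\Psi$ up to finitely many values.

\begin{thm}\label{thm:compare}
Suppose that the norm is curved and that $\Psi$ and $\Phi$ are admissible and convergent. Then $W(\Psi)\subset W(\Phi)$ if and only if $\Psi(q)\leq\Phi(q)$ for all sufficiently large $q$.
\end{thm}

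Both theorems are false for $d=1$, by the example above. They are also false for the maximum norm, for which we have the following threshold.

\begin{thm}\label{thm:sup}
Let $\|\cdot\|$ be the maximum norm, let $\tau>1+1/d$, and suppose that $\frac12q^{-\tau}\leq\Psi(q)\leq q^{-\tau}$ and $\Phi(q)<\Psi(q)$ for all $q$. When $\tau<\frac d{d-1}$, put
$$\sigma_*=\frac{\tau^2}{d-(d-1)\tau}.$$
\begin{enumerate}
\item If $\tau>\frac d{d-1}$, then $E(\Psi,\Phi)$ is uncountable.
\item If $\tau<\frac d{d-1}$ and $q^{\sigma_*}(\Psi(q)-\Phi(q))\to\infty$, then $E(\Psi,\Phi)$ is uncountable.
\item If $\tau<\frac d{d-1}$, there exists $c=c(d,\tau)>0$ such that $E(\Psi,\Phi)=\emptyset$ whenever $1/\Psi(q)\in q\N$ and $\Psi(q)-\Phi(q)\leq cq^{-\sigma_*}$ for all $q$.
\end{enumerate}
\end{thm}

Statement (3) applies to $\Psi(q)=1/(q\lceil q^{\tau-1}\rceil)$, so the exponent $\sigma_*$ in (2) is best possible for every $\tau$ in its range. Putting $d=1$ in the formula gives the exponent $\tau^2$ of \cite{BW}. We do not treat the endpoints $\tau=1+1/d$ and $\tau=d/(d-1)$ for the maximum norm.

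\begin{rem}
The role of the norm can be explained as follows. If $\Psi-\Phi$ is tiny, then a point of $E(\Psi,\Phi)$ is, for infinitely many $p/q$, extremely close to the sphere of radius $\Psi(q)$ about $p/q$. For the maximum norm this sphere may be contained in finitely many rational hyperplanes. Points of a rational hyperplane are approximable to order $d/(d-1)$, and this produces unwanted approximations when $\tau<d/(d-1)$. A curved sphere, on the other hand, contains badly approximable points.
\end{rem}

\subsection{Main results: Q2}

\begin{thm}\label{thm:dim}
Suppose that the norm is curved and $\Psi(q)=q^{-\tau}$ with $\tau>1+1/d$.
\begin{enumerate}
\item If $\Phi(q)=q^{-\tau}-q^{-\sigma}$ with $\sigma>\tau$, then
$$\dim_HE(\Psi,\Phi)=\min\left\{\frac{d+1}\tau,\ d-1+\frac{d+1-(d-1)\tau}{\sigma}\right\}.$$
\item For every $\Phi<\Psi$ we have $\dim_HE(\Psi,\Phi)\geq\min\{\frac{d+1}\tau,d-1\}$.
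\end{enumerate}
\end{thm}

In particular, if $\tau\geq\frac{d+1}{d-1}$, then $E(\Psi,\Phi)$ has the same dimension $\frac{d+1}\tau$ as $W(\Psi)$, however close $\Phi$ is to $\Psi$.

Our main tool is Proposition~\ref{prop:sphere}, which finds badly approximable points on a curved sphere. The existence of badly approximable points on curves and manifolds is due to Badziahin and Velani \cite{BV} and Beresnevich \cite{Ber}; see also \cite{ABV,BNY}. We need a version that is uniform over lattices arbitrarily high in the cusp, and we give a direct proof. The idea of following a second diagonal parameter alongside the usual flow appears in \cite{BNY}. We combine it with the height functions of Eskin, Margulis and Mozes \cite{EMM}. Height functions were used to construct bounded orbits by Khalil \cite{Kha}. The scheme of inserting one good approximation between long badly approximable stretches is that of \cite{Jar,Bug,BdS}.

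Section~\ref{sec:prelim} collects facts about lattices and reduces the existence statements to the construction of chains of fractions. Theorem~\ref{thm:sup}(3) is proved in Section~\ref{sec:empty}. Section~\ref{sec:tech} contains the analysis of a single sphere. The remaining answers to Q1 are proved in Section~\ref{sec:exist}, and Theorem~\ref{thm:dim} in Section~\ref{sec:dim}.

\medskip
\noindent\textbf{Notation.} We write $|\cdot|$ for Euclidean norms, including those on exterior powers, $\dist$ for Euclidean distance and $\cL$ for Lebesgue measure. Unless stated otherwise, the constants in $\ll$, $\gg$ and $\asymp$ depend only on $d$, the norm and, where present, $\tau$. A fraction $p/q$ is \emph{reduced} if $q$ and the coordinates of $p$ have no common factor.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Psi$ is admissible, and we put
$$\eta(q)=q\Psi(q)^{d/(d+1)}=\big(q^{1+1/d}\Psi(q)\big)^{d/(d+1)}.$$
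By \eqref{eq:adm}, we have $\Psi(n)\leq2\Psi(q)$ and $\eta(n)\leq2\eta(q)$ for $n\geq q$. Since $(q\Psi(q))^d=\eta(q)^{d+1}/q$, it follows that
\begin{equation}\label{eq:conv}
\sum_{j\geq0}\eta(2^j)^{d+1}<\infty\quad\text{and}\quad\eta(q)\to0\qquad\text{if $\Psi$ is convergent.}
\end{equation}

\subsection{Lattices and height functions}
For $x\in\R^d$ and $r>0$ define maps of $\R\times\R^d$ by
$$u_x(z,y)=(z,y+zx),\qquad a_r(z,y)=\big(r^{-d/(d+1)}z,\ r^{1/(d+1)}y\big).$$
They satisfy $a_ru_x=u_{rx}a_r$. As in Dani's correspondence \cite{Dani}, let $\Lambda(x,r)=a_ru_x\Z^{d+1}$. A pair $(m,n)\in\Z^d\times\Z$ gives the vector
\begin{equation}\label{eq:vector}
\big(r^{-d/(d+1)}n,\ r^{1/(d+1)}(nx-m)\big)\in\Lambda(x,r).
\end{equation}

Let $\Lambda\subset\R^{d+1}$ be a unimodular lattice. We write $\delta(\Lambda)$ for the length of its shortest non-zero vector, and $\cov(L)$ for the covolume of a subgroup $L$ in its span, with $\cov(\{0\})=1$. Let $\alpha_k(\Lambda)$ be the maximum of $1/\cov(L)$ over subgroups of rank $k$. Thus $\alpha_0=\alpha_{d+1}=1$ and $\alpha_1=1/\delta$. For $\gamma,\lambda\in(0,1]$ put
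$$F_k(\Lambda)=\lambda^{k(d+1-k)}\alpha_k(\Lambda)^\gamma,\qquad F=F_1+\dots+F_d.$$
Let $\Omega=[0,1]^{d-1}$. The next lemma is a form of \cite[Lemma 5.7]{EMM}.

\begin{lem}\label{lem:EMM}
Let $1\leq k\leq d$, $T\geq1$ and $\epsilon_0>0$. Let $G:\Omega\to\mathrm{SL}_{d+1}(\R)$ be continuous. Suppose that each $G(h)^{\pm1}$ has norm at most $T$ on $\bigwedge^k\R^{d+1}$, and that
\begin{equation}\label{eq:contract}
\int_\Omega|G(h)\bv|^{-\gamma}\,dh\leq\epsilon_0|\bv|^{-\gamma}
\end{equation}
for all non-zero decomposable $\bv\in\bigwedge^k\R^{d+1}$. If $\lambda T^{2\gamma}\leq\epsilon_0$, then for every unimodular $\Lambda$,
$$\int_\Omega F_k(G(h)\Lambda)\,dh\leq\epsilon_0(F(\Lambda)+1).$$
\end{lem}

\begin{proof}
Let $L$ attain $\alpha_k(\Lambda)$. If every other primitive subgroup of rank $k$ has covolume greater than $T^2\cov(L)$, then $G(h)L$ attains $\alpha_k(G(h)\Lambda)$ for all $h$, and we apply \eqref{eq:contract}.

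Otherwise there is a primitive $L'\neq L$ of rank $k$ with $\cov(L')\leq T^2\cov(L)$. The groups $L\cap L'$ and $L+L'$ have ranks $k-j$ and $k+j$ for some $j\geq1$, and by \cite[Lemma 5.6]{EMM},
$$\cov(L\cap L')\cov(L+L')\leq\cov(L)\cov(L').$$
Hence $\alpha_k(G(h)\Lambda)\leq T\alpha_k(\Lambda)\leq T^2(\alpha_{k-j}(\Lambda)\alpha_{k+j}(\Lambda))^{1/2}$. Therefore, for every $h$,
\[F_k(G(h)\Lambda)\leq\lambda^{j^2}T^{2\gamma}\big(F_{k-j}(\Lambda)F_{k+j}(\Lambda)\big)^{1/2}\leq\epsilon_0(F(\Lambda)+1).\qedhere\]
\end{proof}

By the Remez inequality in several variables \cite{BG}, there exists $\gamma=\gamma(d)\in(0,1]$ such that every non-zero polynomial $P$ of degree at most $2d$ satisfies $\cL\{h\in\Omega:|P(h)|<s\sup_\Omega|P|\}\ll s^{2\gamma}$ for all $s>0$. We fix this $\gamma$. Then
\begin{equation}\label{eq:remez}
\int_\Omega|P(h)|^{-\gamma}\,dh\ll\big(\sup\nolimits_\Omega|P|\big)^{-\gamma}.
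\end{equation}

\subsection{Shells and chains}
Assume that $\Phi\leq\Psi$. Let $B(m,n)$ be the closed ball of radius $\Psi(n)$ about $m/n$ in the norm $\|\cdot\|$. For a reduced fraction $p/q$ with $\Phi(q)<\Psi(q)$, define
\begin{align*}
g(q)&=\min\{\Psi(q)-\Phi(q),\ (1-2^{-1/d})\Psi(q)\},\\
A(p/q)&=\{x:\Psi(q)-g(q)<\|x-p/q\|<\Psi(q)\},\\
K(p/q)&=A(p/q)\setminus\bigcup_{n\geq q,\ m/n\neq p/q}B(m,n).
\end{align*}
A \emph{successor} of $p/q$ is a reduced fraction $p'/q'$, with $q'>q$ and $\Phi(q')<\Psi(q')$, such that
$$B(p',q')\subset A(p/q)\setminus\bigcup_{q\leq n<q',\ m/n\neq p/q}B(m,n).$$
A \emph{chain} is a sequence $(p_k/q_k)_{k\geq1}$ in which each term after the first is a successor of the previous one.

\begin{lem}\label{lem:chain}
For every chain, the point $x\in\bigcap_kB(p_k,q_k)$ belongs to $E(\Psi,\Phi)$. Different chains with the same first term give different points.
\end{lem}

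\begin{proof}
The balls are nested, and $x\in A(p_k/q_k)$ for every $k$. Suppose that $x\in B(m,n)$ with $q_k\leq n<q_{k+1}$. Then $m/n=p_k/q_k$, so $n$ is a multiple of $q_k$. If $n\geq2q_k$, then \eqref{eq:adm} gives $\Psi(n)\leq2^{-1/d}\Psi(q_k)<\|x-p_k/q_k\|$, which is impossible. So the pairs $(m,n)$ with $n\geq q_1$ and $x\in B(m,n)$ are exactly the pairs $(p_k,q_k)$. Since $\|x-p_k/q_k\|>\Phi(q_k)$ and $\Phi\leq\Psi$, both claims follow.
\end{proof}

We say that $p/q$ is \emph{$\epsilon$-spaced} if it is reduced and $\dist(np/q,\Z^d)\geq\epsilon q^{-1/d}$ for all $0<n<q$.

\begin{lem}\label{lem:count}
\begin{enumerate}
\item There exists $\epsilon>0$ such that every sufficiently large integer is the denominator of an $\epsilon$-spaced fraction.
\item Suppose that $\Psi$ is convergent and $\cL(K(p/q))>0$. Then there exists $\epsilon>0$, depending on $p/q$, such that every sufficiently large $q'$ with $\Phi(q')<\Psi(q')$ is the denominator of at least $\frac14\cL(K(p/q))(q')^d$ successors of $p/q$ that are $\epsilon$-spaced.
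\end{enumerate}
\end{lem}

\begin{proof}
We use two counts. First, by M\"obius inversion, the number of reduced $p'/q'$ in a fixed cube $J$ is
\begin{equation}\label{eq:reduced}
\Big(\cL(J)\prod_{\ell\mid q',\ \ell\text{ prime}}(1-\ell^{-d})+o(1)\Big)(q')^d,
\end{equation}
and the product is at least $6/\pi^2>0.6$. Second, for $0<n<q'$ and $s>0$,
\begin{equation}\label{eq:near}
\#\{p'\bmod q':p'/q'\text{ reduced},\ \dist(np'/q',\Z^d)\leq s\}\ll(sq')^d.
\end{equation}
Indeed, with $e=q'/\gcd(n,q')>1$, the map $p'\mapsto np'/q'$ is a homomorphism onto $(e^{-1}\Z/\Z)^d$, and it does not vanish when $p'/q'$ is reduced. This group has $O((se)^d)$ non-zero points within distance $s$ of the origin, and each has $(q'/e)^d$ preimages.

By \eqref{eq:near}, only $O((\epsilon q')^d)$ reduced classes $p'\bmod q'$ fail to be $\epsilon$-spaced. With \eqref{eq:reduced} this proves (1).

For (2), write $K=K(p/q)$ and let $N>q$. Remove from $A(p/q)$ the balls $B(m,n)$ with $q\leq n\leq N$ and $m/n\neq p/q$. What remains is an open set $U\supset K$. It contains finitely many disjoint closed cubes of total measure at least $0.9\cL(K)$. By \eqref{eq:reduced}, for large $q'$ at least $\frac12\cL(K)(q')^d$ reduced fractions satisfy $B(p',q')\subset U$. If $B(p',q')$ meets $B(m,n)$ with $N<n<q'$, then $\|np'/q'-m\|\leq3n\Psi(n)$. So by \eqref{eq:near}, the number of our fractions that are not $\epsilon$-spaced successors is at most
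$$C(q')^d\Big(\epsilon^d+\sum_{n>N}(n\Psi(n))^d\Big),$$
where $C$ depends only on the norm and the diameter of $A(p/q)$. It remains to take $N$ large and $\epsilon$ small.
\end{proof}

\section{Proof of the empty statement}\label{sec:empty}

As in \cite{BW}, the starting point is that the boundary of $B(p,q)$ is rational. We add Dirichlet's theorem along a face.

\begin{proof}[Proof of Theorem~\ref{thm:sup}(3)]
Put $\beta=d-(d-1)\tau\in(0,1)$, so that $\sigma_*=\tau^2/\beta>\tau$. Let $c=\frac14(2\cdot4^{d-1})^{-\tau/\beta}$. Our assumptions give $\Phi(n)\geq\frac14n^{-\tau}$ for all large $n$.

Suppose that $x\in E(\Psi,\Phi)$. Then $\Phi(q)<\|x-p/q\|\leq\Psi(q)$ for some pairs $(p,q)$ with $q$ arbitrarily large. For such a pair, $b=1/\Psi(q)$ is a multiple of $q$. Hence there are a coordinate $i$ and an integer $a$ with $|x_i-a/b|\leq cq^{-\sigma_*}$.

Let $Q=(4^{d-1}b)^{1/\beta}>b$. By Dirichlet's theorem there is an integer $1\leq l\leq Q/b$ such that, with $n=lb$,
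$$\dist(nx_j,\Z)\leq(b/Q)^{1/(d-1)}=\tfrac14Q^{1-\tau}\leq\tfrac14n^{1-\tau}\qquad\text{for all }j\neq i.$$
Since $b\leq2q^\tau$, we also have $|x_i-la/n|\leq cq^{-\sigma_*}\leq\frac14Q^{-\tau}\leq\frac14n^{-\tau}$. So $\|x-m/n\|\leq\frac14n^{-\tau}\leq\Phi(n)$ for some $m\in\Z^d$. As $n\geq q$ is arbitrarily large, $x\in W(\Phi)$. This is a contradiction.
\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Technical results for curved norms}
In this subsection the norm is curved. Its main result is the following.

\begin{prop}\label{prop:sphere}
There exist $c_1,\theta>0$, and a probability measure $\nu$ on the unit sphere of $\|\cdot\|$ with bounded density with respect to surface measure, such that the following holds. Let $0<\eta\leq1$, and let $\Lambda$ be a unimodular lattice all of whose subgroups have covolume at least $\eta$. Then:
\begin{enumerate}
\item there exists $\xi$ with $\|\xi\|=1$ and $\delta(a_ru_\xi\Lambda)\geq c_1\min\{1,\eta r^\theta\}$ for all $r\geq1$;
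\item $\int\delta(a_ru_\xi\Lambda)^{-\gamma}\,d\nu(\xi)\ll\eta^{-\gamma}$ for all $r\geq1$.
\end{enumerate}
\end{prop}

Rotations of $\R^d$ commute with $a_r$ and preserve covolumes. So we may assume that the unit sphere contains $\xi(t)=(t,f(t))$ for all $t$ near some $t_*\in\R^{d-1}$, where $f$ is $C^2$ and $H=f''(t_*)$ is invertible.

Until the proposition is proved, we write points of $\R^{d+1}$ as $(z,y,w)\in\R\times\R^{d-1}\times\R$. We denote the first and last basis vectors by $\be_z$ and $\be_w$. For a parameter $R\geq2$, let $D_{n,i}$ be the positive multiple of
$$\diag(1,R^n,\dots,R^n,R^i)$$
that has determinant one. Note that $D_{n,n}=a_{R^n}$. For $0\leq\kappa\leq1$ and $h\in\R^{d-1}$ put
$$v_\kappa(h)(z,y,w)=\big(z,\ y+zh,\ w-\kappa(y\cdot Hh+\tfrac12z\,h\cdot Hh)\big).$$
One checks that $v_\kappa(h)^{-1}=v_\kappa(-h)$.

\begin{lem}\label{lem:linear}
Suppose that one of the following holds:
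\begin{itemize}
\item[(a)] $e=1$, $1\leq k\leq d-1$ and $0\leq\kappa\leq1$;
\item[(b)] $e=0$, $k=d$ and $0\leq\kappa\leq1$;
\item[(c)] $e\in\{1,2\}$, $1\leq k\leq d$ and $\kappa=1$.
\end{itemize}
Then every non-zero decomposable $\bv\in\bigwedge^k\R^{d+1}$ satisfies
$$\int_\Omega|D_{1,e}v_\kappa(h)\bv|^{-\gamma}\,dh\ll R^{-\gamma/(d+1)}|\bv|^{-\gamma},$$
with a constant independent of $R$ and $\kappa$.
\end{lem}

\begin{proof}
Let $V$ be the subspace represented by $\bv$. In each case we choose a set of standard basis $k$-vectors that $D_{1,e}$ expands by a factor of at least $R^{1/(d+1)}$. We let $\pi$ be the orthogonal projection onto their span, and show that $\pi(v_\kappa(h)\bv)$ does not vanish identically in $h$. We use the fact that the vectors
\begin{equation}\label{eq:span}
v_\kappa(h)^{-1}\be_z=(1,-h,-\tfrac\kappa2h\cdot Hh),\qquad h\in\R^{d-1},
\end{equation}
together with $\be_w$ span $\R^{d+1}$, and that they span it on their own when $\kappa=1$.

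\smallskip
\noindent\textbf{Case 1: $e=1$.} Take the basis $k$-vectors that do not involve $\be_z$. They are expanded by $R^{k/(d+1)}$. The projection vanishes exactly when $\be_z\in v_\kappa(h)V$. If this holds for all $h$, then $V$ contains the vectors \eqref{eq:span}. Hence $k\geq d$, and $k=d+1$ if $\kappa=1$. This is excluded in both (a) and (c).

\smallskip
\noindent\textbf{Case 2: $e=0$.} Take the two basis $d$-vectors that omit $\be_z$ and $\be_w$ respectively. They are expanded by $R^{(d-1)/(d+1)}$. The projection vanishes exactly when $v_\kappa(h)V$ contains both $\be_z$ and $\be_w$. Since $v_\kappa(h)$ fixes $\be_w$, vanishing for all $h$ would give $V=\R^{d+1}$.

\smallskip
\noindent\textbf{Case 3: $e=2$.} Take the basis $k$-vectors that involve $\be_w$ but not $\be_z$. They are expanded by $R$. The projection is non-zero provided that $\be_z\notin v_1(h)V$ and $v_1(h)V\not\subset\{w=0\}$. By Case 1, the first condition holds outside a proper algebraic set of $h$. So does the second, because for $(z,y,w)\neq0$ the polynomial $w-y\cdot Hh-\frac12z\,h\cdot Hh$ is non-zero, $H$ being invertible.

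\smallskip
We may assume $|\bv|=1$. By compactness, $\sup_{h\in\Omega}|\pi(v_\kappa(h)\bv)|\gg1$ uniformly in $\bv$ and $\kappa$. The coordinates of $v_\kappa(h)\bv$ are polynomials in $h$ of degree at most $2d$, so the lemma follows from \eqref{eq:remez}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sphere}]
Let $S(t)(z,y,w)=(z,y,w-\nabla f(t)\cdot y)$. This map commutes with every $a_r$. Put
$$M(t)=S(t)u_{\xi(t)},\qquad\Lambda_{n,i}(t)=D_{n,i}M(t)\Lambda\qquad(n\leq i\leq2n).$$
We are interested in $i=n$, but we will control all of these lattices together.

\smallskip
\noindent\textbf{Step 1: transition matrices.} A direct computation shows that $M(t')M(t)^{-1}$ sends $(z,y,w)$ to $(z,y+z(t'-t),w')$, where
$$w'=w-(\nabla f(t')-\nabla f(t))\cdot y+z\big(f(t')-f(t)-\nabla f(t')\cdot(t'-t)\big).$$
Let $t'=t+R^{-n}h$ with $h\in\Omega$. Suppose that $t$ and $t'$ lie in a ball about $t_*$ on which $|f''-H|\leq\varrho$. For $n\leq j\leq2n$ and $\kappa=R^{j-2n}\leq1$, Taylor's theorem gives
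$$D_{n,j}M(t')M(t)^{-1}D_{n,j}^{-1}=v_\kappa(h)+O(\varrho).$$
Hence for $e\in\{0,1,2\}$,
\begin{equation}\label{eq:transition}
\Lambda_{n+1,j+e}(t')=G(h)\Lambda_{n,j}(t),\qquad G(h)=(I+O_R(\varrho))D_{1,e}v_\kappa(h).
\end{equation}

We now fix the constants. Let $\epsilon_0=1/(12d)$. Choose $R$ so that the bound in Lemma~\ref{lem:linear} is at most $\frac12\epsilon_0|\bv|^{-\gamma}$. Choose $\varrho$ so that the factor $I+O_R(\varrho)$ changes norms in all exterior powers by a factor of at most $2$. Then \eqref{eq:contract} holds in each of the cases (a), (b) and (c). The matrices $G(h)^{\pm1}$ are bounded on all exterior powers by some $T$ independent of $n$, $j$ and $t$, and we choose $\lambda$ with $\lambda T^{2\gamma}\leq\epsilon_0$. Finally, choose $n_0\geq1$ so that $|f''-H|\leq\varrho$ on the ball of radius $2\sqrt d\,R^{-n_0}$ about $t_*$. This ball contains every sequence of the form
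\begin{equation}\label{eq:walk}
t_{n_0}=t_*,\qquad t_{n+1}=t_n+R^{-n}h_n,\qquad h_n\in\Omega.
\end{equation}

\smallskip
\noindent\textbf{Step 2: a contracting potential.} Define
$$P_n(t)=\sum_{i=n}^{2n}2^{n-i}F(\Lambda_{n,i}(t)).$$
We claim that for $n\geq n_0$ and $t_n$ as in \eqref{eq:walk},
\begin{equation}\label{eq:potential}
\int_\Omega P_{n+1}(t_n+R^{-n}h)\,dh\leq\tfrac12P_n(t_n)+1.
\end{equation}
For $n+1\leq i\leq2n+2$ and $1\leq k\leq d$, put
$$j(i,k)=\begin{cases}i-1&\text{if }i\leq2n\text{ and }k\leq d-1,\\ i&\text{if }i\leq2n\text{ and }k=d,\\ 2n&\text{if }i>2n.\end{cases}$$
Then $n\leq j(i,k)\leq2n$. With $e=i-j(i,k)$, the three lines correspond to the cases (a), (b) and (c). By \eqref{eq:transition} and Lemma~\ref{lem:EMM},
$$\int_\Omega F_k\big(\Lambda_{n+1,i}(t_n+R^{-n}h)\big)\,dh\leq\epsilon_0\big(F(\Lambda_{n,j(i,k)}(t_n))+1\big).$$
We have $2^{n+1-i}\leq2\cdot2^{n-j(i,k)}$, and for fixed $k$ each value of $j$ arises from at most three values of $i$. So the integral in \eqref{eq:potential} is at most $6d\epsilon_0(P_n(t_n)+2)$. This proves the claim.

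\smallskip
\noindent\textbf{Step 3: conclusion.} The hypothesis on $\Lambda$ gives $P_{n_0}(t_*)\ll\eta^{-\gamma}$. For a sequence \eqref{eq:walk} let $\xi=\xi(\lim t_n)$, so that $|\xi-\xi(t_n)|\ll R^{-n}$. If $n\geq n_0$ and $R^n\leq r<R^{n+1}$, then
$$a_ru_\xi\Lambda=a_{r/R^n}\,u_{R^n(\xi-\xi(t_n))}\,S(t_n)^{-1}\Lambda_{n,n}(t_n).$$
The three matrices on the right are bounded, and so are their inverses. Hence
\begin{equation}\label{eq:systole}
\delta(a_ru_\xi\Lambda)^{-\gamma}\ll P_n(t_n).
\end{equation}
For $1\leq r\leq R^{n_0}$ we trivially have $\delta(a_ru_\xi\Lambda)\gg\eta$.

By \eqref{eq:potential} we can choose the $h_n$ one at a time so that $P_{n+1}(t_{n+1})\leq\frac12P_n(t_n)+1$. Then $P_n(t_n)\ll2^{-n}\eta^{-\gamma}+1$, and \eqref{eq:systole} gives (1) with $\theta=\log2/(\gamma\log R)$.

For (2), take the $h_n$ independent and uniform on $\Omega$, and let $\nu$ be the law of $\xi$. It does not depend on $\Lambda$. It has bounded density because $\lim t_n$ is the sum of $R^{-n_0}h_{n_0}$ and an independent random vector. By \eqref{eq:potential} the expectation of $P_n(t_n)$ is $O(\eta^{-\gamma})$, and we apply \eqref{eq:systole}.
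\end{proof}

We now apply the proposition to a sphere centred at a rational point.

\begin{lem}\label{lem:shell}
There exists $\eta_0\in(0,1]$, depending only on the norm, with the following property. Suppose that $\Phi(q)<\Psi(q)$, that $\eta(q)\leq\eta_0$, and that $p/q$ is $\eta(q)^{1/d}$-spaced.
\begin{enumerate}
\item There exists $x\in K(p/q)$ with $\delta(\Lambda(x,r))\geq c_1$ for all sufficiently large $r$. For some $N=N(x)$ this point satisfies
\begin{equation}\label{eq:bad}
\|x-m/n\|\gg n^{-1-1/d}\qquad(n\geq N,\ m\in\Z^d).
\end{equation}
\item If $\Psi$ is convergent, then $\cL(K(p/q))>0$.
\item If $\Psi(n)=n^{-\tau}$ with $\tau>1+1/d$ and $q$ is sufficiently large, then $\cL(K(p/q))\gg\Psi(q)^{d-1}g(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\eta=\eta(q)$. Let $\Psi(q)-g(q)<\rho<\Psi(q)$ and $\Lambda=\Lambda(p/q,1/\rho)$. The pair $(p,q)$ gives a primitive vector of $\Lambda$ whose length lies between $\eta/2$ and $\eta$. Every vector that is not a multiple of it has length at least
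$$\rho^{-1/(d+1)}\eta^{1/d}q^{-1/d}=(\Psi(q)/\rho)^{1/(d+1)}\geq1.$$
By Minkowski's second theorem, all subgroups of $\Lambda$ have covolume $\gg\eta$. So Proposition~\ref{prop:sphere} applies, with a constant multiple of $\eta$ in place of $\eta$.

Let $\|\xi\|=1$ and $x=p/q+\rho\xi$, so that $\Lambda(x,r/\rho)=a_ru_\xi\Lambda$. Suppose that $x\in B(m,n)$ with $n\geq q$ and $m/n\neq p/q$, and put $r=\rho/\Psi(n)\geq1/4$. By \eqref{eq:vector}, the pair $(m,n)$ gives a vector of $a_ru_\xi\Lambda$ of length $O(\eta(n))$. This vector is the image under $a_ru_\xi$ of a vector of length at least $1$, so its length is $\gg1/r$. Therefore
\begin{equation}\label{eq:killed}
r\gg1/\eta\qquad\text{and}\qquad\delta(a_ru_\xi\Lambda)\ll\eta(n)\leq2\eta.
\end{equation}
In particular $r\geq1$ if $\eta_0$ is small.

(1) Take $\xi$ from Proposition~\ref{prop:sphere}(1). Then \eqref{eq:killed} would give $\min\{1,\eta^{1-\theta}\}\ll\eta$, which is false if $\eta_0$ is small. So $x\in K(p/q)$, and $\delta(\Lambda(x,r))\geq c_1$ for large $r$. To get \eqref{eq:bad}, choose $r$ so that the first coordinate of \eqref{eq:vector} equals $c_1/2$.

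(2) Let $x$ be as in (1), and let $J\subset A(p/q)$ be the ball of small radius $s$ about $x$. Consider the balls $B(m,n)$ with $n\geq q$ and $m/n\neq p/q$ that meet $J$. None of them contains $x$, so their least denominator $N(s)$ tends to infinity as $s\to0$. For small $s$, \eqref{eq:bad} and \eqref{eq:conv} show that they satisfy $\|x-m/n\|\geq2\Psi(n)$, and hence $\|x-m/n\|\leq2s$.

Those with $n\leq Q$ thus give non-zero vectors of $\Lambda(x,1/s)$ of length $O(Qs^{d/(d+1)})$. Since $\delta(\Lambda(x,1/s))\geq c_1$, there are $O(Q^{d+1}s^d)$ of them. Summing dyadically, the total measure of the balls is
$$\ll s^d\sum_{2^{j+1}>N(s)}\eta(2^j)^{d+1}=o(s^d).$$
So for small $s$ a subset of $J$ of positive measure lies in $K(p/q)$.

(3) Here $\eta(n)=\Psi(n)^b$ with $b=\frac d{d+1}-\frac1\tau>0$, so $\eta(n)\leq\eta r^{-b}$ in \eqref{eq:killed}. Thus, if $x\notin K(p/q)$, then $\delta(a_{2^j}u_\xi\Lambda)\ll\eta2^{-jb}$ for some $j\geq0$ with $2^j\gg1/\eta$. By Proposition~\ref{prop:sphere}(2) and Markov's inequality, the set of such $\xi$ has $\nu$-measure $O(\eta^{b\gamma})$. This is at most $1/2$ for large $q$. So for every $\rho$ the remaining $\xi$ have surface measure $\gg1$, and we integrate over $\rho$.
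\end{proof}

\subsection{Technical results for the maximum norm}
For the maximum norm we use a first moment estimate along one face of the cube.

\begin{lem}\label{lem:plane}
Let $I$ be an interval all of whose points are $\asymp b$, where $b>0$, and let $\vartheta$ be uniform on $I$. Suppose that $s>0$, $X\geq1$ and $Xb\gg1$. Then the expected number of $(n,m)\in\Z^2$ with $X\leq n<2X$ and $|n\vartheta-m|\leq s$ is
$$\ll Xs+Xb\min\Big\{1,\frac s{X\cL(I)}\Big\}.$$
\end{lem}

\begin{proof}
Fix $\vartheta_0\in I$ and put $s'=s+2X\cL(I)$. Every pair that can occur lies in the parallelogram $|n|\leq2X$, $|n\vartheta_0-m|\leq s'$, and it occurs with probability $O(s/s')$. So it suffices to show that there are $O(Xs'+Xb)$ such pairs.

If the parallelogram contains two linearly independent integer points, then the number of its integer points is at most a constant times its area, which is $O(Xs')$. Otherwise the pairs lie on a line through the origin. If this line is not $m=0$, they have distinct non-zero values of $m$, so there are $O(Xb+s')$ of them. If the line is $m=0$ and there is such a pair, then $s'\gg Xb\gg1$, and there are $O(X)=O(Xs')$ pairs.
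\end{proof}

\begin{lem}\label{lem:face}
Assume the hypotheses of Theorem~\ref{thm:sup}(1) or (2). As $q\to\infty$ through the primes, the number of classes $p\bmod q$ such that $p/q$ is reduced and $\cL(K(p/q))=0$ is $o(q^d)$.
\end{lem}

\begin{proof}
Write $\psi=\Psi(q)$, $g=g(q)$ and $\beta=d-(d-1)\tau$. Choose independently and uniformly
$$p\in\{0,\dots,q-1\}^d,\qquad y\in[0,\psi/2]^{d-1},\qquad\rho\in(\psi-g,\psi).$$
The point $x=p/q+(y,\rho)$ satisfies $\|x-p/q\|=\rho$. Let $\mathcal E$ be the event that $x\in B(m,n)$ for some $n\geq q$ and $m/n\neq p/q$. Given any $p$ with $\cL(K(p/q))=0$, this event has probability one. So it suffices to show that $\mathbb P(\mathcal E)\to0$.

If $x\in B(m,n)$ as above, then $0<\|np/q-m\|\leq3n\psi$. So we need only consider those $n$ for which
\begin{equation}\label{eq:range}
q\nmid n\ \text{ and }\ n\geq\frac1{3q\psi},\qquad\text{or}\qquad q\mid n\ \text{ and }\ n\geq\frac1{3\psi}.
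\end{equation}
For these $n$ and for $i<d$, the variable $nx_i\bmod1$ has density $O(1)$. Indeed, in the first case $np_i/q$ is uniform on $q^{-1}\Z/\Z$ and $ny_i$ is uniform on an interval of length at least $1/(6q)$. In the second case that interval has length at least $1/6$.

Let $Q=2^jq$ with $j\geq0$, put $s=Q^{1-\tau}$, and consider the $n\in[Q,2Q)$ satisfying \eqref{eq:range}. If $x\in B(m,n)$, then $\dist(nx_i,\Z)\leq s$ for all $i$. The coordinates of $x$ are independent, and the first $d-1$ of these conditions hold with probability $O(s^{d-1})$.

For the last coordinate we apply Lemma~\ref{lem:plane} to $\vartheta=q\rho$, with $b=q\psi$ and $\cL(I)=qg$. If $q\nmid n$, then the number of $p_d$ with $\dist(nx_d,\Z)\leq s$ is at most the number of integers within $qs$ of $n\vartheta$. So we use the parameters $Q$ and $qs$, and divide by $q$. If $n=qn'$, the condition reads $\dist(n'\vartheta,\Z)\leq s$, and we use the parameters $Q/q$ and $s$. In both cases \eqref{eq:range} gives the hypothesis $Xb\gg1$. We obtain
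$$\sum_n\mathbb P\big(\dist(nx_d,\Z)\leq s\big)\ll Qs+Q\psi\min\{1,Q^{-\tau}/g\}.$$
Multiplying by $s^{d-1}$ and summing over $j$ gives
$$\mathbb P(\mathcal E)\ll\sum_{Q=2^jq}Q^{1-d(\tau-1)}+q^{-\tau}\sum_{Q=2^jq}Q^\beta\min\{1,Q^{-\tau}/g\}.$$
The first sum tends to zero because $\tau>1+1/d$. In case (1) we have $\beta<0$, so the second term also tends to zero. In case (2) we have $0<\beta<\tau$, and the second term is
$$\ll q^{-\tau}g^{-\beta/\tau}=(q^{\sigma_*}g)^{-\beta/\tau}.$$
Since $\sigma_*>\tau$, the hypothesis of (2) gives $q^{\sigma_*}g\to\infty$. This completes the proof.
\end{proof}

\section{Proof of Theorems~\ref{thm:curved}--\ref{thm:sup}}\label{sec:exist}

In each proof we exhibit a non-empty family of fractions in which every member has infinitely many successors in the family. Lemma~\ref{lem:chain} then gives uncountably many points.

\subsection{Proof of Theorem~\ref{thm:curved}}
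Changing finitely many values of $\Phi$, we may assume that $\Phi<\Psi$ everywhere. Our family consists of the $\eta(q)^{1/d}$-spaced fractions $p/q$ with $q$ so large that $\Psi(n)\leq c_0n^{-1-1/d}$ for all $n\geq q$. For these $\eta(q)\leq c_0^{d/(d+1)}$, so Lemma~\ref{lem:shell} applies if $c_0$ is small. No implied constant below depends on $c_0$.

\smallskip
\noindent\textbf{Step 1.} Let $x$ be any point with $\delta(\Lambda(x,r))\geq c_1$ for all large $r$. We find members of the family close to $x$.

For large $r$ the lattice $\Lambda(x,r)$ has a basis of vectors of length $O(1)$. Its determinant is one, so some basis vector has first coordinate of size $\asymp1$. By \eqref{eq:vector} this gives a reduced fraction $p'/q'$ with
\begin{equation}\label{eq:next}
q'\asymp r^{d/(d+1)},\qquad\|x-p'/q'\|\ll1/r\asymp(q')^{-1-1/d}.
\end{equation}
The lattice $\Lambda(p'/q',r)=u_{r(p'/q'-x)}\Lambda(x,r)$ has $\delta\gg1$, so its subgroups of rank two have covolume $\gg1$. In this lattice the pair $(p',q')$ gives a vector $(z,0)$ with $z\asymp1$. Taking its exterior product with the vector given by $(m,n)$, we find that
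\begin{equation}\label{eq:spaced}
|np'/q'-m|\gg r^{-1/(d+1)}\asymp(q')^{-1/d}\qquad(0<n<q',\ m\in\Z^d).
\end{equation}
So if $c_0$ is small and $r$ is large, $p'/q'$ belongs to the family. Proposition~\ref{prop:sphere}(1), applied to $\Z^{d+1}$, provides a point $x$ to start from. Hence the family is non-empty.

\smallskip
\noindent\textbf{Step 2.} Let $p/q$ be in the family. Take $x\in K(p/q)$ and $N>q$ from Lemma~\ref{lem:shell}(1), and construct $p'/q'$ as in Step 1. We show that $p'/q'$ is a successor of $p/q$ for all large $r$.

As $r\to\infty$ the ball $B(p',q')$ shrinks to $x$. So for large $r$ it lies in the open set $A(p/q)$ and misses all the balls $B(m,n)$ with $q\leq n<N$ and $m/n\neq p/q$.

Now let $N\leq n<q'$ and $\Delta=\|p'/q'-m/n\|$. By \eqref{eq:spaced} we have $\Delta\gg(q')^{-1-1/d}$. Together with \eqref{eq:bad} and \eqref{eq:next} this gives
$$n^{-1-1/d}\ll\|x-m/n\|\leq\Delta+\|x-p'/q'\|\ll\Delta.$$
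If $c_0$ is small, then $\Delta>2c_0n^{-1-1/d}\geq\Psi(n)+\Psi(q')$. So $B(p',q')$ misses $B(m,n)$, as required.\qed

\subsection{Proof of Theorem~\ref{thm:compare}}
If $\Psi(q)\leq\Phi(q)$ for all large $q$, then clearly $W(\Psi)\subset W(\Phi)$. Suppose instead that $\mathcal Q=\{q:\Phi(q)<\Psi(q)\}$ is infinite. The function $\Theta=\max\{\Psi,\Phi\}$ is admissible and convergent. We apply the preceding sections to the pair $(\Theta,\Phi)$.

Our family consists of the $\eta(q)^{1/d}$-spaced fractions $p/q$ with $q\in\mathcal Q$ and $\eta(q)\leq\eta_0$. Since $\eta(q)\to0$, for every fixed $\epsilon>0$ it contains all $\epsilon$-spaced fractions with sufficiently large denominator in $\mathcal Q$. So it is non-empty by Lemma~\ref{lem:count}(1). By Lemmas~\ref{lem:shell}(2) and~\ref{lem:count}(2), every member has infinitely many successors in the family.

A chain in this family gives a point $x\notin W(\Phi)$. Since $\Theta=\Psi$ on $\mathcal Q$, this point belongs to $W(\Psi)$.\qed

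\subsection{Proof of Theorem~\ref{thm:sup}}
Statement (3) was proved in Section~\ref{sec:empty}. For (1) and (2), note that $\Psi$ is admissible and convergent. Our family consists of the reduced $p/q$ with $q$ prime and $\cL(K(p/q))>0$. It is non-empty by Lemma~\ref{lem:face}.

Let $p/q$ be a member and let $q'$ be a large prime. By Lemma~\ref{lem:count}(2), $p/q$ has at least $\frac14\cL(K(p/q))(q')^d$ successors with denominator $q'$. They lie in the bounded set $A(p/q)$, so by Lemma~\ref{lem:face} only $o((q')^d)$ of them are outside the family.\qed

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:dim}

Let $s_0$ be the minimum appearing in (1) or in (2), as appropriate. Then $0<s_0<d$. In case (1) we have $g(q)=q^{-\sigma}$ for large $q$. In this section all balls are taken in the norm $\|\cdot\|$.

A sphere of this norm is a union of boundedly many Lipschitz graphs. So for $r\geq g(q)$, the part of the closure of $A(p/q)$ inside any ball of radius $2r$ can be covered by
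\begin{equation}\label{eq:cover}
O\big((\min\{r,\Psi(q)\}/g(q))^{d-1}\big)
\end{equation}
balls of radius $g(q)$.

\subsection{The upper bound in (1)}
Every point of $E(\Psi,\Phi)$ lies in infinitely many of the shells $\Phi(q)<\|x-p/q\|\leq\Psi(q)$. For each $q$, a unit cube meets $O(q^d)$ of them. Each can be covered by one ball of radius $q^{-\tau}$, or by $O(q^{(d-1)(\sigma-\tau)})$ balls of radius $q^{-\sigma}$. If $s>s_0$, then one of the series
$$\sum_qq^{d-\tau s},\qquad\sum_qq^{d+(d-1)(\sigma-\tau)-\sigma s}$$
converges. Hence $\dim_HE(\Psi,\Phi)\leq s_0$.

\subsection{Construction of a Cantor subset}
Fix $0<s<s_0$ and put
$$\varphi_q(r)=\min\{1,r/\Psi(q)\}^{d-1}\min\{1,r/g(q)\}.$$
The ratio $\varphi_q(r)/r^{s_0}$ is largest at $r=g(q)$ or at $r=\Psi(q)$. For large $q$, the definition of $s_0$ shows that it is at most $q^{d+1}$ at both points. Since $\varphi_q$ is constant for $r\geq\Psi(q)$, it follows that
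\begin{equation}\label{eq:phi}
\varphi_q(r)\leq q^{d+1}\Psi(q)^{s_0-s}r^s\qquad(r>0).
\end{equation}

We build a tree of fractions to which Lemma~\ref{lem:shell}(3) applies. Each vertex $v=p/q$ receives a mass $m_v>0$ such that
\begin{equation}\label{eq:mass}
m_v\varphi_q(r)\leq r^s\qquad(r>0).
\end{equation}
The root is provided by Lemma~\ref{lem:count}(1), and we give it a mass small enough for \eqref{eq:mass}.

Given a vertex $v=p/q$, take $\epsilon=\epsilon_v\leq1$ from Lemma~\ref{lem:count}(2), and let $Q=Q_v\geq1/g(q)$ be a large integer. The children of $v$ are its $\epsilon$-spaced successors with denominator in $[Q,2Q)$. For large $Q$, Lemma~\ref{lem:shell}(3) applies to them. By Lemmas~\ref{lem:count}(2) and~\ref{lem:shell}(3), their number is
\begin{equation}\label{eq:children}
N_v\gg\Psi(q)^{d-1}g(q)Q^{d+1}.
\end{equation}
We give each child the mass $m_v/N_v$. By \eqref{eq:phi} and \eqref{eq:children}, the children satisfy \eqref{eq:mass} if $Q$ is large.

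Since the children are $\epsilon$-spaced, their mutual distances are $\gg\epsilon Q^{-1-1/d}$. For large $Q$ these distances exceed $4Q^{-\tau}$, while the balls attached to the children have radius at most $Q^{-\tau}$. So these balls are disjoint. By Lemma~\ref{lem:chain}, the branches of the tree define a Cantor set $\mathcal C\subset E(\Psi,\Phi)$. The masses define a non-zero measure $\mu$ on $\mathcal C$ without atoms.

\subsection{Hausdorff dimension of $\mathcal C$}
Let $J$ be a ball of radius $r$ with $\mu(J)>0$. Let $v=p/q$ be the deepest vertex whose ball contains $J\cap\mathcal C$, and let $Q$ and $\epsilon$ be as above. Then $J$ meets the balls of at least two children of $v$. So $r\gg\epsilon Q^{-1-1/d}$ and $r\geq Q^{-\tau}$. Every child whose ball meets $J$ lies in $A(p/q)\cap2J$.

Suppose first that $r\geq1/Q$, and put $\ell=\min\{r,g(q)\}\geq1/Q$. By \eqref{eq:cover}, or trivially if $r<g(q)$, the set $A(p/q)\cap2J$ is covered by $O(\varphi_q(r)\Psi(q)^{d-1}g(q)\ell^{-d})$ balls of radius $\ell$. Each of these contains $O(Q^{d+1}\ell^d)$ fractions with denominator in $[Q,2Q)$. By \eqref{eq:children} and \eqref{eq:mass},
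$$\mu(J)\ll m_v\varphi_q(r)\leq r^s.$$

Suppose now that $r<1/Q$. By their separation, $O(\epsilon^{-d}Q^{d+1}r^d)$ children lie in $2J$. So
$$\mu(J)\leq C_vr^d\leq C_vQ^{s-d}r^s,$$
where $C_v$ does not depend on $Q$. We may assume that $Q_v$ was chosen with $C_vQ_v^{s-d}\leq1$.

Thus $\mu(J)\ll r^s$ in both cases. The mass distribution principle gives $\dim_H\mathcal C\geq s$. Letting $s\to s_0$ completes the proof.\qed

\end{document}
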